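\documentclass{article}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newcommand\ZZ{\mathbb Z}
\newcommand\EE{\mathbb E}
\newcommand\HH{\mathrm H}
\let\phi\varphi
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}

\begin{document}
\title{Counting nowhere-zero $\ZZ_3$-, $\ZZ_4$-, and $\ZZ_6$-flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a graph with $n\ge2$ vertices has at least $(7/3)^{n/2}$ nowhere-zero $\ZZ_6$-flows if it is 3-edge-connected, at least $2^n$ nowhere-zero $\ZZ_4$-flows if it is 4-edge-connected, and at least $2^n$ nowhere-zero $\ZZ_3$-flows if it is 6-edge-connected. These bounds cannot be raised beyond $3^{n/2}$, $(23/10)^n$ and $(19/7)^n$, respectively. For Eulerian graphs we find the best bases in the last two cases: they are $7/3$ and $11/4$. We also obtain the optimal form of a theorem of Dvo\v{r}\'ak, Mohar and \v{S}\'amal on extending $\ZZ_3$-flows from a vertex, and prove a conjecture of DeVos, Langhede, Mohar and \v{S}\'amal on flows avoiding prescribed values.
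\end{abstract}

\section{Introduction}

Loops and parallel edges are allowed, and a loop contributes two to the degree of its vertex. Fix an orientation of a graph $G$ and a finite abelian group $\Gamma$. A \emph{$\Gamma$-flow} is a function $\phi:E(G)\to\Gamma$ that obeys Kirchhoff's law at each vertex $v$,
$$
  \sum_{e\in\delta^+(v)}\phi(e)=\sum_{e\in\delta^-(v)}\phi(e),
$$
where $\delta^+(v)$ and $\delta^-(v)$ are the sets of edges leaving and entering $v$. The flow \emph{avoids} a function $f:E(G)\to\Gamma$ if $\phi(e)\ne f(e)$ for all edges $e$, and it is \emph{nowhere-zero} if it avoids the zero function. By a theorem of Tutte~\cite{Tutte}, the number of nowhere-zero $\Gamma$-flows depends only on the undirected graph $G$ and on $q=|\Gamma|$. We denote it by $F(G,q)$. Throughout, $n$ and $m$ stand for the numbers of vertices and edges of $G$, and logarithms are to base~2.

Three classical results guarantee that $F(G,q)$ is positive.

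\begin{theorem}\label{thm:exist}
A graph $G$ satisfies
\begin{itemize}
\item[\rm(a)] $F(G,6)>0$ if it is $2$-edge-connected {\rm(Seymour~\cite{Seymour})};
\item[\rm(b)] $F(G,4)>0$ if it is $4$-edge-connected, and more generally if it has two edge-disjoint spanning trees {\rm(Jaeger~\cite{Jaeger})};
\item[\rm(c)] $F(G,3)>0$ if it is $6$-edge-connected {\rm(Lov\'asz, Thomassen, Wu and Zhang~\cite{LTWZ})}.
\end{itemize}
\end{theorem}

Dvo\v{r}\'ak, Mohar and \v{S}\'amal~\cite{DMS} gave counting versions of all three. They showed that $F(G,6)\ge2^{n/7}$ for 3-edge-connected graphs, $F(G,4)\ge2^{n/250}$ for 4-edge-connected graphs, and $F(G,3)\ge2^{(n-2)/12}$ for 6-edge-connected graphs. They asked for the largest constants $c_6$, $c_4$, $c_3$ such that $F(G,q)\ge c_q^n$ holds for all graphs with $n\ge2$ in the respective class. DeVos, Langhede, Mohar and \v{S}\'amal~\cite{DLMS} later proved that $F(G,6)\ge2^{(m-n)/3}$ for 2-edge-connected graphs and $F(G,4)\ge2^{n/3}$ for 4-edge-connected graphs. To our knowledge, the best bases available so far were thus $2^{1/6}\approx1.12$, $2^{1/3}\approx1.26$ and $2^{1/12}\approx1.06$. We confine each constant to a short interval.

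\begin{theorem}\label{thm:main}
We have
$$
  1.527<\sqrt{7/3}\le c_6\le\sqrt3,\qquad 2\le c_4\le\frac{23}{10},\qquad 2\le c_3\le\frac{19}{7}.
$$
\end{theorem}

We do not determine the three constants exactly. We do obtain exact answers for two versions of the problem, described below.

Section~\ref{sec:6} deals with $\ZZ_2\times\ZZ_3$-flows. We show that every 2-edge-connected graph with $m>n$ has at least $20\cdot(7/3)^{m-n-1}$ nowhere-zero flows; the number $7/3$ cannot be replaced by anything larger than~$3$. The proof estimates the entropy of a random nowhere-zero flow. In the same section we prove Conjecture~\ref{it:conj} below, posed in~\cite{DLMS}, where the groups $\ZZ_6$ and $\ZZ_7$ were left open.
\begin{enumerate}
\renewcommand{\theenumi}{A}
\item\label{it:conj} There is $c>1$ such that, whenever $G$ is 3-edge-connected and $|\Gamma|\ge6$, every function $f:E(G)\to\Gamma$ is avoided by at least $c^n$ flows.
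\end{enumerate}

In Section~\ref{sec:4} we show that every vertex of degree at least four doubles the guaranteed number of nowhere-zero $\ZZ_2^2$-flows, provided that one such flow exists. For graphs with two edge-disjoint spanning trees we raise the bound $2^{n/250}$ of~\cite{DMS} to $3^{(n-1)/2}$.

Section~\ref{sec:3} is about $\ZZ_3$-flows. The theorem of~\cite{DMS} on these flows has a stronger form, in which the values at one vertex are prescribed and $2^{(n-2)/12}$ extensions are found. We show that there are $2^{n-2}$ extensions, which is optimal for every $n$. Our bounds hold for flows with an arbitrary boundary, answering another question from~\cite{DMS}.

In Section~\ref{sec:euler} we prove that, for Eulerian graphs, the best constants are exactly $7/3$ in place of $c_4$ and $11/4$ in place of $c_3$. One might expect the same values in general, but we show that odd edge-cuts make $c_4$ and $c_3$ strictly smaller.

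One tool is used in each of the next three sections.

\begin{theorem}[Alon and F\"uredi~\cite{AF}]\label{thm:AF}
Let $A_1,\dots,A_r$ be subsets of a field, each of size $a\ge2$. If a polynomial of degree at most $d$ is non-zero at some point of $A_1\times\dots\times A_r$, then it is non-zero at no fewer than $a^{r-d/(a-1)}$ of these points.
\end{theorem}

The bound in~\cite{AF} is the minimum of $\prod y_i$ over integers $1\le y_i\le a$ with $\sum y_i\ge ar-d$. The form above follows because $y\ge a^{(y-1)/(a-1)}$ for $1\le y\le a$. Bosek, Grytczuk, Gutowski, Serra and Zaj\k{a}c~\cite{BGGSZ} used it to count colorings, and the next corollary transfers their argument to flows.

\begin{corollary}\label{cor:field}
Let $K$ be a field with $q\ge3$ elements and let $f:E(G)\to K$. If some $K$-flow on $G$ avoids $f$, then at least $(q-1)^{m-\frac{q-1}{q-2}(n-1)}$ do.
\end{corollary}

\begin{proof}
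Let $T$ be a maximal spanning forest of $G$, with $t\le n-1$ edges. A flow $\phi$ may be chosen freely on the other $m-t$ edges, and its values on $T$ are linear forms in these variables. Let the variable $\phi(e)$ range over $K\setminus\{f(e)\}$, and apply Theorem~\ref{thm:AF} to $\prod_{e\in E(T)}(\phi(e)-f(e))$. This gives at least $(q-1)^{m-t-t/(q-2)}$ flows avoiding~$f$.
\end{proof}

\section{$\ZZ_2\times\ZZ_3$-flows}\label{sec:6}

Both~\cite{DMS} and~\cite{DLMS} produce many flows from one by changing its $\ZZ_2$-part inside the support of its $\ZZ_3$-part. We apply this operation to a uniformly random nowhere-zero flow, whose distribution on each edge is known exactly, and we resample the $\ZZ_3$-part as well. This works best for cubic graphs without short cycles, to which the problem will be reduced.

In this section we write $F(G)$ for $F(G,6)$ and $\ell(G)$ for $m-n$. We let $b(G)$ be the dimension of the cycle space of $G$, that is, $m-n$ plus the number of components. For a set $S$ of edges, $G-S$ has the same vertices as $G$. The first lemma is a standard fact about 3-edge-cuts; see~\cite{SZ} for the resulting product formula.

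\begin{lemma}\label{lem:uniform}
Let $v$ be a vertex of degree three that is incident with no loop. Each of the $20$ assignments of non-zero elements of $\ZZ_2\times\ZZ_3$ to the edges at $v$ that obey Kirchhoff's law at $v$ extends to exactly $F(G)/20$ nowhere-zero flows.
\end{lemma}

\begin{proof}
Direct the three edges away from $v$ and fix an assignment $x$. By inclusion--exclusion, $x$ has $\sum_{S\subseteq E(G-v)}(-1)^{|S|}N_S$ nowhere-zero extensions, where $N_S$ counts all flows on $G-S$ extending $x$. No one or two of the three values sum to zero. Hence $N_S=0$ unless all three edges end in the same component of $G-v-S$, and in that case $N_S=6^{b(G-v-S)}$. So the sum does not depend on $x$.
\end{proof}

\begin{lemma}\label{lem:three}
Let $G$ be a connected simple cubic graph and let $C$ be the support of a $\ZZ_2$-flow on $G$. Let $p$ be the number of cycles formed by $C$, let $u=b(G-C)$, and let $N$ be the number of $\ZZ_3$-flows that are non-zero on all edges outside $C$. If $N>0$, then
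$$
  \log N\ge|C|-\frac n2+2+\frac u3-p\log\frac43.
$$
\end{lemma}

\begin{proof}
Let $\psi$ be one such flow. If $C=\emptyset$, then $u=n/2+1$ and the right-hand side is $(7-n)/3\le1$, so the flows $\psi$ and $-\psi$ suffice. Assume that $p\ge1$.

The graph $G-C$ has no isolated vertices, and the number of its components is
$$
  t=n-(3n/2-|C|)+u=|C|-n/2+u.
$$
For $x\in\{1,-1\}^t$, define $\psi_x$ on $E(G)\setminus C$ by multiplying $\psi$ by $x_i$ on the $i$-th component. These $2^t$ functions are distinct and nowhere-zero, and they obey Kirchhoff's law at the vertices not on $C$.

For a cycle $D$ of $C$, let $L_D(x)$ be the net amount that $\psi_x$ sends into $V(D)$. This is a linear form in $x$ over $\ZZ_3$. The function $\psi_x$ extends to a flow if and only if all $L_D(x)$ vanish, and then it has $3^p$ extensions. Since $\sum_DL_D(x)=0$, one of the $p$ conditions may be omitted. The product of $1-L_D^2$ over the remaining cycles has degree at most $2p-2$ and is non-zero at $(1,\dots,1)$. Theorem~\ref{thm:AF} now gives $N\ge3^p\,2^{t-2p+2}$, which implies the claim.
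\end{proof}

We write $\HH$ for Shannon entropy. Passing to a conditionally independent copy of a random variable, as we do next, is a familiar device in entropy arguments.

\begin{lemma}\label{lem:girth}
If $G$ is a $2$-edge-connected cubic graph of girth at least seven, then $F(G)\ge10\cdot(7/3)^{n/2}$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:exist}(a), we can choose a nowhere-zero flow $(\phi,\psi)$ uniformly at random, where $\phi$ is the $\ZZ_2$-part and $\psi$ is the $\ZZ_3$-part. Let $C$ be the support of $\phi$ and let $Z$ be the set of edges on which $\psi$ vanishes, so that $Z\subseteq C$. Define $p$ and $u$ as in Lemma~\ref{lem:three}. By Lemma~\ref{lem:uniform}, each edge takes each of the five non-zero values with probability $1/5$. As $G$ has $3n/2$ edges and girth at least seven,
$$
  \EE|C|=\frac{9n}{10},\qquad\EE|Z|=\frac{3n}{10},\qquad\EE p\le\frac{9n}{70}.
$$

Given $\psi$, the flow $\phi$ is uniform among the $\ZZ_2$-flows equal to $1$ on $Z$. These form a coset of the cycle space of $G-Z$. Therefore $h=\HH(\phi\mid\psi)$ satisfies
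\begin{equation}\label{eq:h}
  h=\EE\,b(G-Z)\ge\frac{3n}2-\frac{3n}{10}-n+1=\frac n5+1.
\end{equation}
Given $\phi$, the flow $\psi$ is uniform among the flows counted in Lemma~\ref{lem:three}, so
\begin{equation}\label{eq:psi}
  \HH(\psi\mid\phi)\ge\frac{2n}5+2+\frac{\EE u}3-\frac{9n}{70}\log\frac43.
\end{equation}

Now let $\psi'$ be another $\ZZ_3$-flow that is non-zero outside $C$, chosen uniformly and, given $\phi$, independently of $\psi$. Then $(\phi,\psi')$ has the same distribution as $(\phi,\psi)$. Expanding $\HH(\phi,\psi'\mid\psi)$ by the chain rule in both orders, we get
$$
  h+\HH(\psi\mid\phi)=\HH(\psi'\mid\psi)+\HH(\phi\mid\psi,\psi')\le\HH(\psi)+\HH(\phi\mid\psi,\psi').
$$
Since $\log F(G)=\HH(\psi)+h$, it follows that
\begin{equation}\label{eq:copy}
  \log F(G)\ge2h+\HH(\psi\mid\phi)-\HH(\phi\mid\psi,\psi').
\end{equation}

It remains to bound the last term. Let $Z'$ be the set of edges on which $\psi'$ vanishes. The flow $\phi$ equals $1$ on $Z\cup Z'$, so $\HH(\phi\mid\psi,\psi')\le\EE\,b(G-Z-Z')$. Condition on $(\phi,\psi)$. Extend a maximal spanning forest of $G-C$ to a maximal spanning forest $T$ of $G-Z$, and let $B$ be the set of edges of $C\setminus Z$ outside $T$. Then $|B|=b(G-Z)-u$. Deleting edges of $B$ does not affect $T$, and hence
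$$
  b(G-Z-Z')\le b(G-Z)-|B\cap Z'|.
$$
The conditional distribution of $\psi'$ is invariant under adding a unit flow around a cycle of $C$. So each edge of $B$ lies in $Z'$ with conditional probability $1/3$. Taking expectations yields
\begin{equation}\label{eq:amb}
  \HH(\phi\mid\psi,\psi')\le h-\frac{h-\EE u}3=\frac{2h}3+\frac{\EE u}3.
\end{equation}

When \eqref{eq:psi} and \eqref{eq:amb} are substituted in \eqref{eq:copy}, the terms $\EE u/3$ cancel. Using \eqref{eq:h}, we arrive at
$$
  \log F(G)\ge\frac{10}3+\Bigl(\frac23-\frac9{70}\log\frac43\Bigr)n.
$$
The coefficient of $n$ exceeds $0.613$, while $\frac12\log\frac73<0.612$ and $2^{10/3}>10$.
\end{proof}

Short cycles are removed in the manner of Birkhoff and Lewis~\cite{BL}, who removed vertices of small degree from plane triangulations. An edge-cut is \emph{trivial} if one of its sides is a single vertex.

\begin{lemma}\label{lem:cycle}
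Let $G$ be a $3$-edge-connected cubic graph whose $3$-edge-cuts are all trivial, and let $D$ be a cycle of $G$ of length $k\in\{4,5,6\}$. For non-adjacent edges $e,e'$ of $D$, let $G_{ee'}$ be obtained by deleting $e$ and $e'$ and contracting the other edges of $D$. Then $G_{ee'}$ is $2$-edge-connected, and
$$
  F(G)\ge(6-k)F(G/D)+\frac23\sum_{\{e,e'\}}F(G_{ee'}),
$$
where the sum is over the $k(k-3)/2$ pairs of non-adjacent edges of $D$.
\end{lemma}

\begin{proof}
An edge-cut of size at most one in $G_{ee'}$ would come from a 3-edge-cut of $G$ containing $e$ and $e'$. Such a cut is not trivial, so none exists.

Orient $D$ cyclically. Take a nowhere-zero flow on $G/D$ and extend it to a flow $\phi$ on $G$, allowing zeros on $D$. All other extensions differ from $\phi$ by a constant on $D$. Partition $E(D)$ into classes according to the value of $\phi$. If the classes have sizes $s_1,\dots,s_j$, then the number of nowhere-zero extensions is $6-j$. Adjacent edges of $D$ lie in different classes, because the third edge at their common end has a non-zero value. Thus $s_i\le3$, and
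$$
  6-j=6-k+\sum_i(s_i-1)\ge6-k+\frac23\sum_i\binom{s_i}2.
$$
The nowhere-zero flows on $G/D$ for which $e$ and $e'$ lie in the same class are precisely the nowhere-zero flows on $G_{ee'}$. Summing over all nowhere-zero flows on $G/D$ gives the inequality.
\end{proof}

\begin{theorem}\label{thm:six}
Every $2$-edge-connected graph with $m>n$ has at least $20\cdot(7/3)^{m-n-1}$ nowhere-zero $\ZZ_2\times\ZZ_3$-flows.
\end{theorem}

\begin{proof}
Put $\lambda=7/3$. We use induction on $\ell=\ell(G)$. Contracting an edge that lies in a 2-edge-cut changes neither $F(G)$ nor $\ell$, so we may assume that $G$ has no 2-edge-cut. If $e$ is a loop, then $F(G)=5F(G-e)$. In this case either $\ell\ge2$ and induction applies, or $G-e$ is a cycle and $F(G)=25$.

So let $G$ be loopless and 3-edge-connected. By~\cite[Lemma~2.1]{DLMS}, $G$ arises by contracting a forest in a 3-edge-connected cubic graph $G'$ with $\ell(G')=\ell$. Distinct nowhere-zero flows on $G'$ restrict to distinct nowhere-zero flows on $G$. Hence we may assume that $G$ is cubic, with $n=2\ell$. If $\ell=1$, then $G$ is a triple edge and $F(G)=20$. If $\ell=2$, then $G=K_4$ and $F(G)=60$. Let $\ell\ge3$.

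Suppose that $G$ has a non-trivial 3-edge-cut. Shrinking one side or the other to a vertex gives smaller 3-edge-connected cubic graphs $G_1$ and $G_2$ with $\ell(G_1)+\ell(G_2)=\ell+1$. By Lemma~\ref{lem:uniform} and induction,
\begin{equation}\label{eq:cut}
  F(G)=F(G_1)F(G_2)/20\ge20\lambda^{\ell-1}.
\end{equation}

We may therefore assume that all 3-edge-cuts are trivial. Then the girth $k$ of $G$ is at least four. If $k\ge7$, Lemma~\ref{lem:girth} gives $F(G)\ge10\lambda^\ell>20\lambda^{\ell-1}$. Otherwise apply Lemma~\ref{lem:cycle} to a shortest cycle $D$. The graphs $G/D$ and $G_{ee'}$ are 2-edge-connected, with $\ell(G/D)=\ell-1$ and $\ell(G_{ee'})=\ell-2\ge1$. By induction,
$$
  F(G)\ge20\lambda^{\ell-3}\Bigl((6-k)\lambda+\frac{k(k-3)}3\Bigr).
$$
For $k=4,5,6$ the bracket equals $6$, $17/3$, $6$, respectively. Each of these exceeds $\lambda^2=49/9$.
\end{proof}

\begin{corollary}\label{cor:c6}
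Every $3$-edge-connected graph with $n\ge2$ has at least $\frac{60}7(7/3)^{n/2}$ nowhere-zero $\ZZ_2\times\ZZ_3$-flows, and $\sqrt{7/3}\le c_6\le\sqrt3$.
\end{corollary}

\begin{proof}
The lower bound holds since $m-n\ge n/2$. For the upper bound, start with $K_4$ and repeatedly replace a vertex by a triangle. By the equality in \eqref{eq:cut}, each step multiplies the number of flows by three. The resulting 3-edge-connected cubic graphs have $20\cdot3^{n/2-1}$ nowhere-zero flows.
\end{proof}

We now turn to flows avoiding an arbitrary function. Jaeger, Linial, Payan and Tarsi~\cite{JLPT} proved that if $G$ is 3-edge-connected and $|\Gamma|\ge6$, then every $f:E(G)\to\Gamma$ is avoided by some flow. In~\cite{DLMS} the number of such flows was shown to be exponential for $|\Gamma|\ge8$, and at least $2^{\sqrt\ell/\log\ell}$ for $\Gamma=\ZZ_6$ and $\ell=m-n\ge11$. The following theorem settles Conjecture~\ref{it:conj}.

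\begin{theorem}\label{thm:avoid}
Let $G$ be a $3$-edge-connected graph with $n\ge2$, and let $\Gamma$ be an abelian group of order at least six. Every $f:E(G)\to\Gamma$ is avoided by at least $2^{(m-n)/4}\ge2^{n/8}$ flows.
\end{theorem}

\begin{proof}
Put $\ell=m-n$, so that $n\le2\ell$ and $m\le3\ell$. Let $\phi$ be a flow avoiding $f$. For a non-zero $g\in\Gamma$, let $E_g$ be the set of edges with $\phi(e)-f(e)=\pm g$. Each member of the cycle space of $G-E_g$ is a union of edge-disjoint cycles. Sending $g$ around these cycles changes $\phi$ exactly on their edges, and the new flow still avoids $f$. This gives at least $2^{\ell-|E_g|}$ flows, so we are done if $|E_g|\le3\ell/4$ for some $g$. Such an element exists when $|\Gamma|\ge8$, because there are then at least four different sets $\{g,-g\}$.

If $\Gamma=\ZZ_7$, Corollary~\ref{cor:field} gives at least $6^{m-6n/5}\ge6^{3\ell/5}$ flows.

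Finally, let $\Gamma=\ZZ_6$. We may assume that $|E_1|$ and $|E_3|$ exceed $3\ell/4$, and thus $|E_2|<3\ell/2$. The $\ZZ_3$-flows $\theta$ form a vector space of dimension $\ell+1$. The $\ZZ_6$-flow $\phi+2\theta$ avoids $f$ on $E_1\cup E_3$ by parity. On an edge $e\in E_2$, it does so unless $\theta(e)$ takes one particular non-zero value. The suitable $\theta$ are therefore the points at which a product of $|E_2|$ affine functions is non-zero, and $\theta=0$ is one of them. By Theorem~\ref{thm:AF}, there are at least $3^{\ell+1-|E_2|/2}>3^{\ell/4}$ of them.
\end{proof}

\section{$\ZZ_2^2$-flows}\label{sec:4}

Orientations play no role for the group $\ZZ_2^2$. We combine the deletion--contraction formula with a single Kempe change, which shows that both terms of the formula are positive.

Each edge has two \emph{half-edges}, one at each end, and a flow gives both of them the value of the edge. Let $h$ and $h'$ be distinct half-edges at a vertex $v$. Let $G'$ be obtained by moving $h$ and $h'$ to a new vertex $v'$, and let $G''=G'+vv'$. The nowhere-zero flows on $G$ with equal values on $h$ and $h'$ are the nowhere-zero flows on $G'$. Those with different values correspond bijectively to the nowhere-zero flows on $G''$. Thus
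\begin{equation}\label{eq:split}
  F(G,4)=F(G',4)+F(G'',4).
\end{equation}

\begin{theorem}\label{thm:four}
Let $G$ be a graph with at least one edge and with $k$ vertices of degree at least four. If $G$ has a nowhere-zero $\ZZ_2^2$-flow, then it has at least $3\cdot2^k$ of them.
\end{theorem}

\begin{proof}
We use induction on $\sum_v\max(\deg v-3,0)$. Let $\phi$ be a nowhere-zero flow. If $k=0$, we obtain three flows by permuting the non-zero values. Otherwise let $v$ have degree $d\ge4$.

Suppose first that $d\ge5$. If two half-edges at $v$ have different values, take them as $h$ and $h'$. Then $G''$ has a nowhere-zero flow, and $v$ has degree $d-1\ge4$ in $G''$. If all values at $v$ are equal, then $d$ is even. In this case, for any choice of $h$ and $h'$, the graph $G'$ has a nowhere-zero flow and $v$ has degree $d-2\ge4$ in $G'$. Either way the claim follows from \eqref{eq:split} and induction.

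Now let $d=4$. The four values at $v$ sum to zero, so they lie in a set $\{a,b\}$ of two non-zero elements. The edges with value $a$ or $b$ form the support of a $\ZZ_2$-flow, and hence they contain a cycle $D$ through $v$. Choose half-edges $h$ and $h'$ at $v$ so that $h$ is on $D$ and $h'$ is not. Adding $a+b$ to $\phi$ on $D$ exchanges the values $a$ and $b$ on this cycle and gives another nowhere-zero flow. Exactly one of the two flows has equal values on $h$ and $h'$. So both $G'$ and $G''$ have nowhere-zero flows. Each has $k-1$ vertices of degree at least four, and \eqref{eq:split} gives $F(G,4)\ge2\cdot3\cdot2^{k-1}$.
\end{proof}

The base $2$ is optimal in Theorem~\ref{thm:four}: a cycle of length $k+2$ in which all edges but one are doubled has exactly $6\cdot2^k$ nowhere-zero flows.

\begin{corollary}\label{cor:c4}
Let $G$ be a graph with $n\ge2$.
\begin{itemize}
\item[\rm(a)] If $G$ is $4$-edge-connected, then $F(G,4)\ge3\cdot2^n$.
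\item[\rm(b)] If $G$ has two edge-disjoint spanning trees, then $F(G,4)\ge3^{m-3(n-1)/2}\ge3^{(n-1)/2}$.
\end{itemize}
\end{corollary}

\begin{proof}
In both cases a nowhere-zero flow exists by Theorem~\ref{thm:exist}(b). For (a), apply Theorem~\ref{thm:four}. For (b), apply Corollary~\ref{cor:field} to the field with four elements and note that $m\ge2n-2$.
\end{proof}

Part (b) improves both bounds of~\cite[Theorem~3.3]{DMS}. Its base $\sqrt3\approx1.73$ cannot be raised beyond $6^{1/3}\approx1.82$, since a connected graph all of whose blocks are copies of $K_4$ has two edge-disjoint spanning trees and $6^{(n-1)/3}$ nowhere-zero flows.

\section{$\ZZ_3$-flows}\label{sec:3}

We use the terminology of~\cite{DMS}. A \emph{boundary} is a function $\beta:V(G)\to\ZZ_3$ whose values sum to zero. A \emph{nowhere-zero $\beta$-flow} is an orientation of $G$ in which $\deg^+(v)-\deg^-(v)\equiv\beta(v)\pmod3$ for each vertex $v$; a loop has two orientations. For $\beta=0$ these orientations correspond to the nowhere-zero $\ZZ_3$-flows. We need the following form of Theorem~\ref{thm:exist}(c), whose second part is stated in~\cite[Corollary~4.2]{DMS}.

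\begin{theorem}[Lov\'asz, Thomassen, Wu and Zhang~\cite{LTWZ}]\label{thm:ltwz}
A $6$-edge-connected graph has a nowhere-zero $\beta$-flow for every boundary $\beta$. Moreover, if $\deg v\le7$ and $\beta(v)=0$, then each orientation of the edges at $v$ with $\deg^+(v)\equiv\deg^-(v)\pmod3$ extends to a nowhere-zero $\beta$-flow.
\end{theorem}

The count in~\cite{DMS} is obtained by splitting off edges, which ties it to $\beta=0$. Corollary~\ref{cor:field} has no such restriction.

\begin{lemma}\label{lem:beta}
A graph with one nowhere-zero $\beta$-flow has at least $2^{m-2n+2}$ of them.
\end{lemma}

\begin{proof}
Use the given $\beta$-flow as the reference orientation. Reversing a set $S$ of edges gives a $\beta$-flow if and only if the indicator function of $S$ is a $\ZZ_3$-flow. So the nowhere-zero $\beta$-flows correspond to the $\ZZ_3$-flows avoiding the constant function $2$. The zero flow is one of these, and Corollary~\ref{cor:field} applies with $q=3$.
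\end{proof}

\begin{theorem}\label{thm:three}
Let $G$ be a $6$-edge-connected graph with $n\ge2$, and let $\beta$ be a boundary.
\begin{itemize}
\item[\rm(a)] $G$ has at least $2^{m-2n+2}\ge2^{n+2}$ nowhere-zero $\beta$-flows.
\item[\rm(b)] If $\deg v\le7$ and $\beta(v)=0$, then each orientation of the edges at $v$ with $\deg^+(v)\equiv\deg^-(v)\pmod3$ extends to at least $2^{n-2}$ nowhere-zero $\beta$-flows.
\end{itemize}
The bound in {\rm(b)} is attained for every $n\ge2$ by a $6$-regular graph with $\beta=0$.
\end{theorem}

\begin{proof}
Part (a) follows from Theorem~\ref{thm:ltwz} and Lemma~\ref{lem:beta}, since $m\ge3n$.

For (b), subtract from $\beta$ the contribution of the edges at $v$ to obtain a boundary $\beta'$ of $G-v$. The required extensions are the nowhere-zero $\beta'$-flows of $G-v$, and one exists by Theorem~\ref{thm:ltwz}. The number $m'$ of edges of $G-v$ satisfies $2m'\ge6(n-1)-7$, so $m'\ge3n-6$. Lemma~\ref{lem:beta} gives at least $2^{m'-2(n-1)+2}\ge2^{n-2}$ extensions.

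For the last claim, triple every edge of a cycle of length $n$, and direct the six edges at $v$ forward along the cycle. An extension must send a net amount divisible by three along each of the other $n-2$ triples. This means that the three edges of each triple point the same way, so there are exactly $2^{n-2}$ extensions.
\end{proof}

Lemma~\ref{lem:beta} combines with other existence theorems too. Jafari~\cite{Jafari} recently proved that a graph with three edge-disjoint spanning trees has a nowhere-zero $\beta$-flow for every boundary $\beta$. Such a graph therefore has at least $2^{n-1}$ of them, with equality for a tree with tripled edges and $\beta=0$. Likewise, a 5-edge-connected graph with $n\ge2$ that has one nowhere-zero $\ZZ_3$-flow has at least $2^{n/2+2}$. The lemma gives no exponential bound when $m\le2n$. Indeed, by duality and a construction of Dvo\v{r}\'ak and Postle~\cite{DP}, there are 4-edge-connected planar graphs with only subexponentially many nowhere-zero $\ZZ_3$-flows.

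\section{Eulerian graphs and upper bounds}\label{sec:euler}

When all degrees are even, $F(G,q)$ can be written as a sum of non-negative terms, one of which is already large. The method is known as a gauge transformation. We follow the way Borb\'enyi and Csikv\'ari~\cite{BC} used it to reprove Schrijver's bound~\cite{Schrijver} on the number of Eulerian orientations.

\begin{lemma}\label{lem:euler}
Let $q\ge3$ and $s=q-1$. If every vertex $v$ of $G$ has even degree $d_v$, then
$$
  F(G,q)\ge\prod_{v\in V(G)}\frac{s^{d_v/2}+s^{1-d_v/2}}q.
$$
\end{lemma}

\begin{proof}
Let $Q=\ZZ_s\cup\{*\}$, a set of size $q$. Write $[P]$ for $1$ if $P$ holds and for $0$ otherwise. By inclusion--exclusion,
$$
  F(G,q)=\sum_{S\subseteq E(G)}(-1)^{m-|S|}q^{b((V(G),S))}
  =q^{-n}\sum_{\sigma:V(G)\to Q}\ \prod_{uv\in E(G)}\bigl(q[\sigma(u)=\sigma(v)]-1\bigr),
$$
as one sees by expanding the last product. Let $\zeta=e^{2\pi i/s}$. Define functions $\chi_j$ on $Q$, for $j\in\ZZ_s$, by
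$$
  \chi_0(*)=1,\quad\chi_0(a)=-\frac1s,\qquad
  \chi_j(*)=0,\quad\chi_j(a)=\frac{\sqrt q}s\,\zeta^{ja}\qquad(a\in\ZZ_s,\ j\ne0).
$$
A direct check shows that $q[a=a']-1=s\sum_j\chi_j(a)\overline{\chi_j(a')}$ for all $a,a'\in Q$. Substituting this on every edge gives
$$
  F(G,q)=q^{-n}s^m\sum_{g:E(G)\to\ZZ_s}\ \prod_vW_v(g),
$$
where
$$
  W_v(g)=\sum_{a\in Q}\ \prod_{e\in\delta^+(v)}\chi_{g(e)}(a)\prod_{e\in\delta^-(v)}\overline{\chi_{g(e)}(a)}.
$$

Let $z_v$ be the number of half-edges at $v$ on which $g$ is zero. If $z_v=d_v$, then $z_v$ is even and $W_v(g)=1+s^{1-d_v}$. Otherwise $W_v(g)$ equals $s(-1/s)^{z_v}(\sqrt q/s)^{d_v-z_v}$ if $g$ obeys Kirchhoff's law at $v$, and equals $0$ if it does not. In all cases $(-1)^{z_v}W_v(g)\ge0$. Since $\sum_vz_v$ is even, every product $\prod_vW_v(g)$ is non-negative. The term $g=0$ alone gives the stated bound.
\end{proof}

The upper bounds for $q=3$ and $q=4$ all come from one construction. Let $w\ge2k$, and let $A_1,\dots,A_N$ be $k$-element subsets of $\{1,\dots,w\}$. The corresponding \emph{strand graph} has vertices $x,v_1,\dots,v_N,y$ and is the union of $w$ edge-disjoint paths from $x$ to $y$, called \emph{strands}. The $i$-th strand visits, in increasing order, the vertices $v_j$ with $i\in A_j$.

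The vertices $v_j$ have degree $2k$, while $x$ and $y$ have degree $w$. A cut separating $x$ from $y$ meets all strands. Any other cut separates some $v_j$ from both $x$ and $y$, and so it meets $k$ strands twice each. Hence strand graphs are $2k$-edge-connected. They are Eulerian when $w$ is even.

Direct the strands from $x$ to $y$. A \emph{state} is a vector in $(\Gamma\setminus\{0\})^w$ whose entries sum to zero. An \emph{$A$-successor} of a state is a state that agrees with it outside $A$. Reading off the values on the strands after each vertex identifies the nowhere-zero $\Gamma$-flows with the sequences of states $\omega_0,\dots,\omega_N$ in which $\omega_j$ is an $A_j$-successor of $\omega_{j-1}$.

\begin{lemma}\label{lem:strand}
Let $g$ be a positive function on states, and let $A$ be a uniformly random $k$-element subset of $\{1,\dots,w\}$. Suppose that for every state $\omega$, the expected sum of $g$ over the $A$-successors of $\omega$ is at most $\mu g(\omega)$. Then there is a constant $K$ such that, for every $N$, some strand graph with $N+2$ vertices has at most $K\mu^N$ nowhere-zero $\Gamma$-flows.
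\end{lemma}

\begin{proof}
Choose $A_1,\dots,A_N$ independently and uniformly. By induction on $N$, the sum of $g(\omega_N)$ over all nowhere-zero flows has expectation at most $\mu^N\sum_\omega g(\omega)$. So we may take $K=\sum_\omega g(\omega)/\min_\omega g(\omega)$.
\end{proof}

\begin{theorem}\label{thm:euler}
Let $G$ be an Eulerian graph with $n\ge2$. If $G$ is $4$-edge-connected, then $F(G,4)\ge(7/3)^n$. If $G$ is $6$-edge-connected, then $F(G,3)\ge(11/4)^n$. Neither base can be increased.
\end{theorem}

\begin{proof}
The factor in Lemma~\ref{lem:euler} increases with $d_v$ for $d_v\ge2$. It equals $7/3$ for $q=4$ and $d_v=4$, and $11/4$ for $q=3$ and $d_v=6$. This proves the lower bounds.

For optimality, take $(\Gamma,k)=(\ZZ_2^2,2)$ or $(\ZZ_3,3)$, put $s=|\Gamma|-1$, and let $w$ be large and even. Below, $a$ ranges over $\Gamma\setminus\{0\}$. If $a$ occurs $\tau_a$ times in a state $\omega$, we set $g(\omega)=\prod_a\sqrt{\tau_a!}$.

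List the random set $A$ in a random order. Let $\alpha$ and $\alpha'$ be $k$-tuples of non-zero elements with the same sum, in which $a$ occurs $\alpha_a\le\tau_a$ and $\alpha'_a$ times, respectively. Put $M=w(w-1)\cdots(w-k+1)$. The state $\omega$ reads $\alpha$ on $A$ with probability $M^{-1}\prod_a\tau_a!/(\tau_a-\alpha_a)!$. Replacing $\alpha$ by $\alpha'$ multiplies $g$ by $\prod_a\sqrt{(\tau_a-\alpha_a+\alpha_a')!/\tau_a!}$. The product of these two quantities is
$$
  \frac1M\prod_a\sqrt{\frac{\tau_a!}{(\tau_a-\alpha_a)!}\cdot\frac{(\tau_a-\alpha_a+\alpha'_a)!}{(\tau_a-\alpha_a)!}}
  \le\frac{(w+sk)^k}M\prod_ar_a^{\alpha_a+\alpha'_a},
$$
where $r_a=\sqrt{(\tau_a+k)/(w+sk)}$, so that $\sum_ar_a^2=1$. Summing over $\alpha$ and $\alpha'$, we see that Lemma~\ref{lem:strand} applies with $\mu=M^{-1}(w+sk)^k\max_rT(r)$. Here the maximum is over non-negative unit vectors, and
$$
  T(r)=\sum_{\gamma\in\Gamma}\Bigl(\sum_{\alpha\text{ with sum }\gamma}\ \prod_ar_a^{\alpha_a}\Bigr)^2.
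$$

For $\ZZ_2^2$, with the non-zero elements numbered $1,2,3$, we have
$$
  T(r)=1+4(r_1^2r_2^2+r_1^2r_3^2+r_2^2r_3^2)\le7/3.
$$
For $\ZZ_3$, with $t=r_1r_2\le1/2$, we have
$$
  T(r)=(r_1^3+r_2^3)^2+9r_1^4r_2^2+9r_1^2r_2^4=1+6t^2+2t^3\le11/4.
$$
Since $M^{-1}(w+sk)^k\to1$ as $w\to\infty$, the theorem follows.
\end{proof}

With a small odd number of strands, the same construction has even fewer flows.

\begin{theorem}\label{thm:upper}
We have $c_4\le23/10<7/3$ and $c_3\le19/7<11/4$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:strand} with $g=1$.

Let $\Gamma=\ZZ_2^2$, $k=2$ and $w=5$. In every state, one value occurs three times and the other two occur once each. So the two values on $A$ are equal with probability $3/10$. There are three $A$-successors in that case and two otherwise, and we may take $\mu=23/10$.

Let $\Gamma=\ZZ_3$, $k=3$ and $w=7$. In every state, one value occurs five times and the other twice. So the three values on $A$ are equal with probability $\binom53/\binom73=2/7$. There are two $A$-successors in that case and three otherwise, and we may take $\mu=19/7$.
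\end{proof}

Together with Corollaries~\ref{cor:c6} and~\ref{cor:c4} and Theorem~\ref{thm:three}, this proves Theorem~\ref{thm:main}.

\section*{Future work}

We believe that the graphs in the proof of Corollary~\ref{cor:c6} are extremal, so that $c_6=\sqrt3$, but we have not been able to prove it.

\begin{conjecture}
Every $2$-edge-connected graph with $m>n$ has at least $20\cdot3^{m-n-1}$ nowhere-zero $\ZZ_2\times\ZZ_3$-flows.
\end{conjecture}

For planar graphs this follows by duality from the bound of Birkhoff and Lewis~\cite{BL} on chromatic polynomials. The main obstacle in our proof is Lemma~\ref{lem:girth}, where both the estimate of $\EE p$ and inequality~\eqref{eq:amb} leave room for improvement.

For the other two groups we have no candidate for the exact value. Two specific questions are the following.
\begin{itemize}
\item Are $c_3$ and $c_4$ larger than $2$? Theorem~\ref{thm:three}(b) and Theorem~\ref{thm:four} are sharp in the base, so neither statement can be strengthened to show this.
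\item Does every graph with two edge-disjoint spanning trees have at least $6^{(n-1)/3}$ nowhere-zero $\ZZ_2^2$-flows?
\end{itemize}

\end{document}
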